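# Axial anomaly in the presence of measure-valued and rougher gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local axial anomaly of euclidean Dirac fermions on the plane in singular backgrounds with no symmetry. Write the gauge field in terms of a scalar or matrix potential $h$. If $e^{h}\in L^p_{\rm loc}$ and $e^{-h}\in L^q_{\rm loc}$, with $p,q>2$ and $1/p+1/q\le 1/2$, the anomaly is the field strength, taken as a distribution. No derivative of $h$ is assumed, and the range of exponents is optimal. The result covers every magnetic field which is a Radon measure, including infinite families of Aharonov–Bohm solenoids. We also find how the anomaly depends on the self-adjoint extension at a solenoid immersed in such a field, and we derive the effective action for smooth perturbations of these backgrounds.

## 1. Introduction

For a smooth gauge field in two dimensions, the divergence of the axial current is proportional to the field strength [1]. An Aharonov–Bohm (AB) solenoid is the simplest background for which the usual derivations fail. The problem also matters for anyons, whose second virial coefficient is tied to the anomaly [2].

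Giacconi, Ouvry and Soldati [3] computed the local anomaly of one solenoid of flux $\alpha\in(-1,0)$. They treated the two chirality-preserving self-adjoint extensions of the Dirac operator, and the other extensions at $\alpha=-1/2$. Moroz [4] studied the anomaly together with the zero modes. Sitenko [5] obtained the regularized density of one solenoid for all fluxes and extensions. All these calculations rest on separation of variables.

For more general fields, Erdős and Vougalter [6] constructed the Pauli operator when the field is a measure, and counted its zero modes for finite measures. Persson [7] described Dirac operators with finitely many solenoids in a regular field. Hajli [8] extended analytic torsion to a class of continuous metrics on line bundles. To our knowledge the local anomaly, that is, the local index theorem [9], has not been established for general measures or for fields more singular than measures.

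Here we establish it under an integrability condition which is optimal among Lebesgue spaces (Theorem 1). We then treat the self-adjoint extensions in an arbitrary measure background (Theorem 3) and the effective action (Theorem 4). No eigenfunctions are needed. The Wess–Zumino consistency condition [10] exchanges the rough field with the smooth test function, and gauge invariance then gives an estimate which is uniform in the cutoff.

We start from the action

$$S=\int d^2x\,\bar\psi D\psi,\qquad D=\sigma\cdot(-i\nabla-A). \tag{1.1}$$

Put $\gamma=\sigma_3$, $z=x_1+ix_2$, $r=|x|$ and $D_0=-i\sigma\cdot\nabla$. If $A_\mu=\epsilon_{\mu\nu}\partial_\nu h$, the field strength is $B=-\Delta h$ and $D$ equals

$$D_h=e^{-\gamma h}D_0e^{-\gamma h}=-2i\begin{pmatrix}0&e^{-h}\partial e^{h}\\ e^{h}\bar\partial e^{-h}&0\end{pmatrix}. \tag{1.2}$$

The solenoid of [3] is $h=\alpha\log r$. We take (1.2) as a definition and allow $h$ to be a measurable Hermitian $N\times N$ matrix. For smooth $h$ this gives $A_1+iA_2=2ie^h\bar\partial e^{-h}$ and ${\rm tr}\,B=-\Delta\,{\rm tr}\,h$. Every smooth $U(N)$ potential is locally of this form, up to a gauge transformation.

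We call $h$ *admissible* if each point has a bounded neighbourhood $U$ and exponents $2<p,q<\infty$ such that

$$e^{h}\in L^p(U),\qquad e^{-h}\in L^q(U),\qquad \frac1p+\frac1q=\frac12 . \tag{1.3}$$

Every bounded measurable $h$ is admissible, although $A$ then need not be a function.

The domain of $D_h$ consists of the $\psi\in L^2$ for which the distribution $D_0(e^{-\gamma h}\psi)$ lies in $e^{\gamma h}L^2$. A smooth scalar $\chi$, bounded together with its gradient, preserves this domain, and

$$[D_h,\chi]=-i\sigma\cdot\nabla\chi . \tag{1.4}$$

By definition, $D_h$ is the adjoint of its restriction to $e^{\gamma h}C_c^\infty$. It is also symmetric. Indeed, by (1.4) it suffices to pair spinors $\psi,\psi'$ compactly supported in one set $U$. For $v=e^{-h}\psi_+$ and $v'=e^{h}\psi'_-$, Hölder's inequality gives $\bar\partial v\in L^{p/(p-1)}$ and $\partial v'\in L^{q/(q-1)}$. Sobolev's inequality then gives $v\in L^q$ and $v'\in L^p$, so mollification justifies the integration by parts.

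Hence $D_h$ is self-adjoint, with core $e^{\gamma h}C_c^\infty$. For $v\in C_c^\infty$ we have $D_he^{\gamma h}v=e^{-\gamma h}D_0v$, and it follows that

$$e^{\pm h_j}\to e^{\pm h}\ \text{in }L^2_{\rm loc}\quad\Longrightarrow\quad D_{h_j}\to D_h\ \text{in the strong resolvent sense}. \tag{1.5}$$

**Measure fields.** By a *measure field* we mean $N=1$ and $\Delta h=2\pi\nu$, where $\nu$ is a signed Radon measure whose atoms lie in $(-1,1)$. Any Radon measure takes this form once integer point fluxes are gauged away. A potential $h$ then exists, and $D_h^2$ is the operator of [6].

Such an $h$ is admissible. For a positive measure $\nu'$ of mass $m$, Jensen's inequality gives, as in [6],

$$\exp\Big(-p\int\log|x-y|\,d\nu'(y)\Big)\le\frac1m\int|x-y|^{-pm}d\nu'(y), \tag{1.6}$$

which is locally integrable if $pm<2$. Every point is the centre of a disc $V$ with $|\nu|(V)<1$. Applying (1.6) to the two parts of $\nu|_V$ gives (1.3) on a smaller disc, with $2/p>\nu^-(V)$ and $2/q>\nu^+(V)$.

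**Other extensions at a solenoid.** Let a measure field have an atom $\alpha\in(-1,0)$ at the origin, and let $\chi$ be a cutoff equal to 1 near it. Let $\tilde D$ be the adjoint of $D_h$ restricted to $e^{\gamma h}C_c^\infty(\mathbb R^2\setminus0)$. Since $h+\log r$ is admissible, $e^{-h}/r\in L^2_{\rm loc}$. We claim that

$${\rm Dom}\,\tilde D={\rm Dom}\,D_h\oplus\mathbb C\eta,\qquad \eta=(0,\ \chi e^{-h}/\bar z)^T. \tag{1.7}$$

For $\psi\in{\rm Dom}\,\tilde D$, the distribution $D_0e^{-\gamma h}\psi-e^{\gamma h}\tilde D\psi$ is supported at the origin. Testing it on monomials times $\chi(x/\rho)$, with $\rho\to0$, shows that it contains no derivative of $\delta$. The $\delta$ term in $\bar\partial(e^{-h}\psi_+)$ vanishes because

$$\rho^{-1}\int_{r<\rho}|e^{-h}\psi_+|\le\|\psi\|\,\|e^{-h}/r\|_{L^2(r<\rho)}\to0 .$$

The $\delta$ term in the other component is removed by subtracting a multiple $c_-(\psi)\eta$. This proves (1.7).

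Let $c_+(\psi)=-\pi^{-1}\int z^{-1}\bar\partial(\chi e^{-h}\psi_+)\,d^2x$, which is the limit at the origin of the circular means of $e^{-h}\psi_+$. Then $c_\pm(f\psi)=f(0)c_\pm(\psi)$ for smooth $f$. Inserting $\eta$ gives Green's formula

$$\langle\psi',\tilde D\psi\rangle-\langle\tilde D\psi',\psi\rangle=2\pi i\big(\overline{c_-(\psi')}\,c_+(\psi)+\overline{c_+(\psi')}\,c_-(\psi)\big). \tag{1.8}$$

The self-adjoint extensions $D^\kappa$ are therefore given by $c_-=i\kappa c_+$, with $\kappa\in\mathbb R\cup\{\infty\}$. We have $D^0=D_h$, and only $\kappa=0,\infty$ preserve chirality. We shall allow such a condition at finitely many atoms.

## 2. The axial anomaly on the plane

Omitting the constant factor $2ie$ of [3], we define the regularized anomaly, tested on a real function $f$, by

$$\mathcal A_\Lambda(h;f)={\rm Tr}\big[f\gamma\,e^{-D_h^2/\Lambda^2}\big]. \tag{2.1}$$

**Theorem 1.** *(i) Let $h$ be admissible and $f\in C_c^\infty$. The operator in (2.1) is trace class, and*

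$$\lim_{\Lambda\to\infty}\mathcal A_\Lambda(h;f)=-\frac1{2\pi}\int{\rm tr}\,h\;\Delta f\,d^2x . \tag{2.2}$$

*(ii) Let $2\le p,q\le\infty$. If $p,q>2$ and $1/p+1/q\le1/2$, every $h$ with $e^h\in L^p_{\rm loc}$ and $e^{-h}\in L^q_{\rm loc}$ is admissible. For any other pair there is a scalar $h$ with these two properties such that $f\gamma e^{-D^2/\Lambda^2}$ is not compact. This holds whenever $f(0)\ne0$, for every $\Lambda$ and every self-adjoint extension $D$ of (1.2) from $e^{\gamma h}C_c^\infty$.*

The proof uses three lemmas. Write $R(w)=(D-w)^{-1}$, and let $\Gamma$ be the counterclockwise boundary of the strip $|{\rm Im}\,\zeta|<1$. Set

$$[\![X]\!]=-\frac{\Lambda}{2\pi i}\oint_\Gamma e^{-\zeta^2}X(\Lambda\zeta)\,d\zeta,\qquad\text{so that}\quad[\![R]\!]=e^{-D^2/\Lambda^2}.$$

Fix $U,p,q$ as in (1.3), and an open set $U'\Subset U$. Norms $\|\cdot\|_p$ refer to $U$, and $S_k$ denotes the Schatten class. Below, $\Lambda\ge1$, $\zeta\in\Gamma$ and $R=R(\Lambda\zeta)$.

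**Lemma A.** *Let $b$ be an $N\times N$ matrix function supported in $U'$, with $|b|\le1$. Put*

$$K(b)=\|be^{h}\|_p\|e^{-h}\|_q+\|be^{-h}\|_q\|e^{h}\|_p .$$

*Then, with $C$ independent of $h$,*

$$\|bR\|_{S_3}\le C|\zeta|\,K(b)^{2/3}\Lambda^{-1/3}. \tag{2.3}$$

*Proof.* Take $\chi\in C_c^\infty(U)$ equal to 1 on $U'$. The operator $Y=D\chi R=\chi+(\Lambda\zeta\chi-i\sigma\cdot\nabla\chi)R$ has norm at most $C|\zeta|$. Inverting $D_0$ on distributions of compact support gives

$$bR=\big(be^{\gamma h}D_0^{-1}e^{\gamma h}1_U\big)\,Y. \tag{2.4}$$

Up to constants, the blocks of the bracket are $be^h\bar\partial^{-1}e^{-h}1_U$ and $be^{-h}\partial^{-1}e^{h}1_U$.

By Cwikel's theorem [11], for $2<p<\infty$ the singular values of $g(x)|\nabla|^{-2/p}$ on $L^2(\mathbb R^2)$ satisfy $s_n\le C\|g\|_pn^{-1/p}$. Since $2/p+2/q=1$, each block is a product of one such operator, a bounded Fourier multiplier, and the adjoint of another such operator. Thus $s_n(bR)\le C|\zeta|K(b)n^{-1/2}$. Also $s_n(bR)\le\Lambda^{-1}$. Summing the cube of the smaller bound gives (2.3). ∎

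The same proof gives $bR(w)\in S_3$ for any non-real $w$ and, by a partition of unity, for any bounded $b$ of compact support. If $\chi=1$ on the support of $b$, then

$$bR=bR\chi+bR[D,\chi]R. \tag{2.5}$$

By induction, $b$ times a product of $k\le3$ resolvents lies in $S_{3/k}$, with norm polynomially bounded along $\Gamma$. In particular, the operator in (2.1) is trace class.

**Lemma B.** *Let $f\in C_c^\infty(U')$.*

*(a) If $h=h'$ near ${\rm supp}\,f$, then $\mathcal A_\Lambda(h;f)-\mathcal A_\Lambda(h';f)=O(\|f\|_\infty/\Lambda)$.*

*(b) If $h_j$ and $h$ vanish outside $U$, $e^{h_j}\to e^h$ in $L^p(U)$ and $e^{-h_j}\to e^{-h}$ in $L^q(U)$, then $\mathcal A_\Lambda(h_j;f)\to\mathcal A_\Lambda(h;f)$ for each $\Lambda$.*

*Proof.* (a) Choose cutoffs $\chi_1,\chi_2,\chi_3$ supported in $U'$ where $h=h'$. Let $\chi_1=1$ near ${\rm supp}\,f$, and let each of the others equal 1 near the support of the preceding one. Then $R\chi_3-\chi_3R'=-R[D,\chi_3]R'$, and two applications of (2.5) give

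$$f\gamma(R\chi_3-\chi_3R')=-f\gamma R\,[D,\chi_1]R\,[D,\chi_2]R\,[D,\chi_3]R'.$$

By (2.3), the trace norm is $O(\|f\|_\infty|\zeta|^3\Lambda^{-2})$. Apply $[\![\cdot]\!]$ and take the trace.

(b) The bracket in (2.4) converges in $S_3$ by Cwikel's bound. By (1.5), $Y$ and $Y^*$ converge strongly. So $bR$ converges in $S_3$, and by (2.5) $bR^3$ converges in $S_1$. The remaining factor $(D-w)^3e^{-D^2/\Lambda^2}$ and its adjoint converge strongly. ∎

The next lemma is the main step. Its bound contains no derivative of the variation of $h$ and no power of $\Lambda$.

**Lemma C.** *Let $f\in C_c^\infty(U')$. Suppose that $D_{h_s}=E_s^{-1}DE_s^{-1}$ for $0\le s\le1$, where $D$ is of the form (1.2). Assume that the $E_s$ are positive, boundedly invertible multiplication operators, of class $C^1$ in norm, which commute with $\gamma$ and equal 1 outside $U'$. Let $G_s$ be the Hermitian part of $\dot E_sE_s^{-1}$. Then*

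$$\mathcal A_\Lambda(h_1;f)-\mathcal A_\Lambda(h_0;f)=\int_0^1H_s(G_s)\,ds ,$$

*where $H_s$ is linear. If $G=bGb$ for a projection-valued $b$ as in Lemma A, then*

$$|H_s(G)|\le C\|f\|_{C^2}\|G\|_\infty\,K(b)^{4/3}K(1_{U'})^{2/3}, \tag{2.6}$$

*where $K$ is evaluated at $h_s$.*

*Proof.* Write $\dot E_sE_s^{-1}=G+iP$ with $P$ Hermitian, and put $F=f\gamma$. Differentiating the resolvent $R=E_s(D-wE_s^2)^{-1}E_s$ of $D_{h_s}$ gives

$$\dot R=\mathcal S(G)+i[P,R],\qquad \mathcal S(G)=GR+RG+2wRGR. \tag{2.7}$$

The commutator does not contribute to ${\rm Tr}\,F[\![\dot R]\!]$, because $P$ commutes with $F$.

We first prove the consistency condition

$${\rm Tr}\,F[\![\mathcal S(G)]\!]={\rm Tr}\,G[\![\mathcal S(F)]\!]. \tag{2.8}$$

Polynomials in $w$ are annihilated by $[\![\cdot]\!]$, so we may subtract from $\mathcal S(G)$ its second order Taylor polynomial at $w=2i\Lambda$. By the resolvent identity, the remainder is a finite sum $\sum c_j(w)A_jGB_j$. The $c_j$ are polynomials, and $A_j,B_j$ are products of resolvents with at least four factors between them.

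By (2.5), $FA_jGB_j$ and $GB_jFA_j$ are trace class, and their traces are equal. The tensor $\sum c_jA_j\otimes B_j$ is symmetric, since $R\otimes1+1\otimes R+2wR\otimes R$ is. This proves (2.8). The trace norms are bounded uniformly in $s$, which also justifies integrating the derivative under the trace.

Since $F$ is smooth, (1.4) gives

$$\mathcal S(F)=R\{D_{h_s},F\}R=R\,(\sigma\cdot a)\,R,\qquad a=(\partial_2f,-\partial_1f).$$

Thus $F$ acts as a smooth gauge potential, and a constant potential should have no effect. To use this, in the spirit of gauge invariant perturbation theory [12], choose $X_\mu\in C_c^\infty(U')$ equal to $x_\mu$ near ${\rm supp}\,f$. Then $\sigma\cdot a=\sum_\mu a_\mu\,\sigma\cdot\nabla X_\mu$. By (1.4),

$$Ra_\mu=a_\mu R+iR(\sigma\cdot\nabla a_\mu)R,\qquad R(\sigma\cdot\nabla X_\mu)R=i[X_\mu,R].$$

Therefore

$$\mathcal S(F)=i\sum_\mu\Big(a_\mu[X_\mu,R]+R(\sigma\cdot\nabla a_\mu)R(\sigma\cdot\nabla X_\mu)R\Big).$$

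The first term contributes nothing to (2.8), because $Ga_\mu[\![R]\!]$ is trace class and $X_\mu$ commutes with $Ga_\mu$. We are left with

$$H_s(G)=i\sum_\mu\big[\!\big[{\rm Tr}\,GR(\sigma\cdot\nabla a_\mu)R(\sigma\cdot\nabla X_\mu)R\big]\!\big].$$

If $G=bGb$, apply (2.3) to $bR$, to $(\sigma\cdot\nabla a_\mu)R$ and to $Rb$. The three factors $\Lambda^{-1/3}$ cancel the factor $\Lambda$ in $[\![\cdot]\!]$, which gives (2.6). ∎

*Proof of Theorem 1(i).* By a partition of unity we may assume $f\in C_c^\infty(U')$. By Lemma B(a) we may set $h=0$ outside a compact subset of $U'$.

*Step 1: reduction to bounded $h$.* Fix $n\ge0$ and define

$$\theta_j(y)=y\quad(|y|\le n),\qquad\theta_j(y)={\rm sgn}(y)\max(|y|-j,\,n)\quad(|y|>n).$$

The matrices $h_j=\theta_j(h)$ commute. They start at $h_0=h$ and tend to the truncation $h^{(n)}$ of $h$ at level $n$.

On the segment from $h_j$ to $h_{j+1}$, Lemma C applies with $E_s=e^{sG}$ and $G=\gamma(h_{j+1}-h_j)$. Here $\|G\|_\infty\le1$ and $G=b_jGb_j$, where $b_j$ is the spectral projection of $h(x)$ onto $|y|>n+j$. Put

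$$\varepsilon_n=\|b_0e^h\|_p+\|b_0e^{-h}\|_q ,$$

which tends to zero as $n\to\infty$. For $k$ on this segment we have $|e^{\pm k}|\le1+|e^{\pm h}|$. Separating the positive and negative eigenvalues of $h$ gives

$$|b_je^{k}|\le e^{-j}|b_0e^h|+\big(e^{-j}|b_0e^{-h}|\big)^{q/p}.$$

Hence $\|b_je^k\|_p\le e^{-j}\varepsilon_n+(e^{-j}\varepsilon_n)^{q/p}$. The same bound, with $p$ and $q$ exchanged, holds for $\|b_je^{-k}\|_q$.

The bounds (2.6) are therefore summable in $j$, and their sum tends to zero with $\varepsilon_n$. Lemma B(b) and dominated convergence allow the limit $j\to\infty$. Thus

$$\lim_{n\to\infty}\ \sup_{\Lambda\ge1}\big|\mathcal A_\Lambda(h;f)-\mathcal A_\Lambda(h^{(n)};f)\big|=0. \tag{2.9}$$

For $n=0$ we have $h^{(0)}=0$, and the same estimate gives

$$|\mathcal A_\Lambda(h;f)|\le C\|f\|_{C^2}\qquad(\Lambda\ge1). \tag{2.10}$$

Here $C$ depends on $h$ only through upper bounds for $\|e^h\|_p$ and $\|e^{-h}\|_q$.

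*Step 2: reduction to smooth $h$.* Let $|h|\le n$, and let $k$ be a mollification of $h$. Use Lemma C with $h_s=(1-s)h+sk$, $D=D_0$ and $E_s=e^{\gamma h_s}$. Then $|G_s|\le C_n|k-h|$ pointwise. Split $G_s$ according to whether $|k-h|>\delta$. By (2.6), for some $c>0$,

$$\sup_{\Lambda\ge1}|\mathcal A_\Lambda(h;f)-\mathcal A_\Lambda(k;f)|\le C_{n,f}\big(\delta+{\rm meas}\{|k-h|>\delta\}^{c}\big). \tag{2.11}$$

This can be made arbitrarily small.

*Step 3.* For smooth $k$, the classical local index theorem [9] states that ${\rm tr}\,\gamma e^{-tD_k^2}(x,x)\to{\rm tr}\,B(x)/2\pi$ locally uniformly as $t\to0$. This is (2.2) for $k$. The right side of (2.2) is continuous under $L^1$ convergence of $h$, so (2.9) and (2.11) complete the proof. ∎

*Proof of Theorem 1(ii).* The first claim follows by lowering $p$ and $q$.

Suppose $1/p+1/q>1/2$. Choose $a,b\ge0$ with $a+b>1$, $a<2/p$ and $b<2/q$, taking $a=0$ if $p=\infty$ and $b=0$ if $q=\infty$. Take disjoint discs of radii $2\rho_j$, with $\rho_j=2^{-j}$, whose centres tend to the origin. Put $e^h=\rho_j^{-a}$ on the concentric disc of radius $\rho_j$, $e^h=\rho_j^{\,b}$ on the remaining annulus, and $h=0$ elsewhere. The integrability conditions hold.

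Let $v_j$ be a rescaled cutoff supported in the $j$-th disc and equal to 1 on the inner disc. Then $\psi_j=(e^hv_j,0)^T$ satisfies

$$\|D\psi_j\|/\|\psi_j\|\le C\rho_j^{\,a+b-1}\to0 .$$

For $(p,q)=(2,\infty)$, use the fact that points have zero capacity. Choose $v_j$ supported in the $j$-th disc, with $\|\nabla v_j\|_{L^2}\le4^{-j}$, and equal to 1 on a disc of some radius $\rho_j'<2^{-j}$. Put $e^h=2^{-j}/\rho_j'$ on that disc and $h=0$ elsewhere. The same ratio again tends to zero. The pair $(\infty,2)$ is symmetric.

In each case the normalized $\psi_j$ are orthonormal, and $\langle\psi_j,f\gamma e^{-D^2/\Lambda^2}\psi_j\rangle\to\pm f(0)$. This excludes compactness. ∎

**Corollary 2.** *For every measure field, $\mathcal A_\Lambda(h;\cdot)\to-\nu=B/2\pi$ as distributions. If $\nu$ has finite total variation, the convergence holds in $\mathcal S'(\mathbb R^2)$.*

*Proof.* Only the last claim remains. Adding a harmonic function to $h$ is a gauge transformation, so we may take

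$$h(x)=\int\ell(x,y)\,d\nu(y),\qquad\ell(x,y)=\log|x-y|-\log^+|y| .$$

Let $U$ be a distant disc of radius 2. The part of $\nu$ in the concentric disc of radius 3 has total variation below $1/4$. The rest contributes a function whose gradient is uniformly bounded on $U$. After subtracting a constant, which does not change $D_h$, (1.6) bounds $e^{\pm h}$ in $L^4(U)$ uniformly. So (2.10) and the trace norm bounds hold uniformly over unit discs, and we can sum a partition of unity against a Schwartz function. ∎

We now impose the conditions $\kappa_j$ at finitely many atoms $x_j$, with fluxes $\alpha_j\in(-1,0)$, and denote the resulting trace (2.1) by $\mathcal A^\kappa_\Lambda(f)$. Let $\bar u_j(\rho)$ be the mean of $u_j=h-\alpha_j\log|x-x_j|$ over the circle $|x-x_j|=\rho$.

**Theorem 3.** *For every measure field and every $f\in C_c^\infty$ (or $f\in\mathcal S$, if $\nu$ is finite),*

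$$\mathcal A^\kappa_\Lambda(f)=-\int f\,d\nu-\sum_j\frac{\xi_j^2}{1+\xi_j^2}\,f(x_j)+o(1),\qquad \xi_j=\kappa_j\,\Lambda^{1+2\alpha_j}e^{-2\bar u_j(1/\Lambda)}. \tag{2.12}$$

*The fraction is read as 1 when $\kappa_j=\infty$. For $\kappa_j\ne0,\infty$, it tends to 0 if $\alpha_j<-1/2$ and to 1 if $\alpha_j>-1/2$. If $\alpha_j=-1/2$, it converges if and only if $\bar u_j(\rho)$ has a limit in $[-\infty,\infty]$ as $\rho\to0$.*

*Proof.* The resolvents of $D^\kappa$ and $D_h$ differ by an operator of fixed finite rank and of norm at most $2/\Lambda$. The trace class property and Lemma B(a) therefore extend to $D^\kappa$, and it suffices to treat one atom at the origin.

Let $R$ be the resolvent of $D_h$. The spinor $\Phi_w=\eta-R(w)(\tilde D-w)\eta$ is the unique solution of $(\tilde D-w)\Phi=0$ with $c_-=1$. Put $M(w)=ic_+(\Phi_w)$. From (1.8),

$$(w-\bar w')\langle\Phi_{w'},\Phi_w\rangle=2\pi\big(M(w)-\overline{M(w')}\big),\qquad\langle\Phi_{\bar w},\psi\rangle=2\pi i\,c_+(R(w)\psi). \tag{2.13}$$

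In particular $M(\bar w)=\overline{M(w)}$, and $M(w)$ is not real. Solving the boundary condition gives Krein's formula [13],

$$R^\kappa(w)-R(w)=\frac{\kappa\,|\Phi_w\rangle\langle\Phi_{\bar w}|}{2\pi(1-\kappa M(w))}.$$

Uniqueness gives $\Phi_{-w}=-\gamma\Phi_w$, so $M$ is odd. Then (2.13) yields

$${\rm Tr}\,\gamma(R^\kappa-R)=\frac1w\,\frac{\kappa M(w)}{\kappa M(w)-1}.$$

The second fraction is bounded by $2|\zeta|$ at $w=\Lambda\zeta$, since $R^\kappa-R$ has rank at most one.

Put $f_0=f-f(0)$. Then $f_0\Phi_w\in{\rm Dom}\,D_h$ and $(D_h-w)f_0\Phi_w=-i(\sigma\cdot\nabla f)\Phi_w$. Hence $\|f_0\Phi_w\|\le\|\nabla f\|_\infty\|\Phi_w\|/\Lambda$, and

$$\mathcal A_\Lambda^\kappa(f)-\mathcal A_\Lambda(h;f)=-\frac{f(0)}{2\pi i}\oint_\Gamma e^{-\zeta^2}\frac{\kappa M(\Lambda\zeta)}{\kappa M(\Lambda\zeta)-1}\frac{d\zeta}\zeta+O(\Lambda^{-1}). \tag{2.14}$$

It remains to find $M$ at high energy. Put $u_\Lambda(y)=u(y/\Lambda)-\bar u(1/\Lambda)$, and let $M_\Lambda$ correspond to the potential $\alpha\log|y|+u_\Lambda$. Rescaling $\Phi$ and its boundary values gives

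$$M(\Lambda\zeta)=\Lambda^{1+2\alpha}e^{-2\bar u(1/\Lambda)}M_\Lambda(\zeta). \tag{2.15}$$

We claim that $e^{\pm u_\Lambda}\to1$ in $L^s_{\rm loc}$ for every finite $s$. A function harmonic near the origin contributes $o(1)$ to $u_\Lambda$. So we may take $u$ to be the logarithmic potential of a compactly supported measure $\nu'$ with no atom at the origin. Then

$$\bar u(\rho)=\int\log\max(\rho,|x|)\,d\nu'(x)=o(|\log\rho|),\qquad u_\Lambda(y)=\int\ell(y,\Lambda x)\,d\nu'(x).$$

On a fixed disc, $\int e^{|\ell(y,y')|}d^2y\le C$ uniformly in $y'$. The part of $\nu'$ in $|x|<\delta$ has arbitrarily small total variation $\varepsilon$. By Jensen's inequality, its contribution $v$ to $u_\Lambda$ satisfies $\int e^{|v|/\varepsilon}\le C$. The contribution of the rest tends to zero uniformly. This proves the claim.

By the claim and (1.5), $\eta$, $\tilde D\eta$ and $\Phi_\zeta$ for the rescaled potential converge in $L^2$ to those of the pure solenoid. By (2.13), $M(w)=-\langle\Phi_{\bar w},(\tilde D-w)\eta\rangle/2\pi$. Hence $M_\Lambda(\zeta)$ converges to the non-real value $M_\infty(\zeta)$ of the pure solenoid.

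The function $\xi M/(\xi M-1)$ is continuous at non-real $M$, uniformly in $\xi\in\mathbb R\cup\{\infty\}$. By (2.15) and dominated convergence, we may replace $\kappa M(\Lambda\zeta)$ by $\xi M_\infty(\zeta)$ in (2.14).

If $\alpha\ne-1/2$ and $\kappa\neq0,\infty$, then $|\xi|$ tends to $0$ or $\infty$ according to the sign of $1+2\alpha$, and (2.12) follows. The cases $\kappa=0,\infty$ are immediate.

If $\alpha=-1/2$, the pure solenoid has $\Phi_\zeta=r^{-1/2}e^{i\zeta r}(1,z/r)^T$ for ${\rm Im}\,\zeta>0$. So $M_\infty=i\,{\rm sgn\,Im}\,\zeta$. Each line of $\Gamma$ contributes $1/2$ to $(2\pi i)^{-1}\oint e^{-\zeta^2}d\zeta/\zeta$, and ${\rm Re}\,[i\xi/(i\xi-1)]=\xi^2/(1+\xi^2)$. This gives (2.12) again. ∎

We add three remarks.

First, the zeta regularization used in [3,5] gives the same limits. For $\mu>0$,

$${\rm Tr}\,f\gamma(D^2+\mu^2)^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t\mu^2}\mathcal A_{1/\sqrt t}\,dt .$$

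Since $\mathcal A_\Lambda$ is bounded, this continues to ${\rm Re}\,s>0$. As $s\downarrow0$ it tends to $\lim\mathcal A_\Lambda$ whenever that limit exists.

Second, consider a single solenoid with no other field. For $\kappa=0$ we recover $-\alpha\delta$, which is eq. (2.7) of [3]. For $\kappa=\infty$ we find $-(1+\alpha)\delta$. At $\alpha=-1/2$, with $\kappa=\tan(\omega/2)$, we find $\frac12\cos\omega\,\delta$. These special values are not new, since they follow from the densities in [5]. Ref. [3] finds no limit for $\omega\ne0,\pi$. Its kernel is built on the positive half of the spectrum, whereas our regulators are even in $D$.

Third, the background can destroy the anomaly of a half-flux solenoid. Take $u=\sin\log\log(1/r)$ near the origin. With $t=\log(1/r)$, we have $|\Delta u|\,d^2x=O(t^{-2})\,dt\,d\phi$ and $r\partial_ru\to0$. So the added field is an integrable function, yet $\bar u$ oscillates. By Theorem 3, $\mathcal A^\kappa_\Lambda$ has no limit for any $\kappa\ne0,\infty$. At half flux, the two extensions singled out in [3] are therefore exactly those whose anomaly exists in every measure background.

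## 3. The effective action

Schwinger's quadratic action [1] is infinite for a solenoid, as observed in [3]. Its change under a smooth perturbation is finite, and we can now derive that change from the determinant.

Let $h$ be admissible, and add the potential $\epsilon_{\mu\nu}\partial_\nu f$, with $f\in C_c^\infty$ real and scalar. The proper time definition of $-\log(\det D_{h+f}/\det D_h)$ is

$$W_{\Lambda,\lambda}=\frac12\int_{\Lambda^{-2}}^{\lambda^{-2}}\frac{dt}t\,{\rm Tr}\big(e^{-tD_{h+f}^2}-e^{-tD_h^2}\big). \tag{3.1}$$

**Theorem 4.** *Let $\Pi$ be the orthogonal projection onto $\ker D_h$, which may be infinite dimensional. Then*

$$\lim_{\Lambda\to\infty,\ \lambda\to0}W_{\Lambda,\lambda}=\frac1{2\pi}\int\big(N|\nabla f|^2-2\,{\rm tr}\,h\,\Delta f\big)d^2x-\log\det{}_{\ker D_h}\big(\Pi e^{2\gamma f}\Pi\big). \tag{3.2}$$

For smooth fields, the zero mode term is that of Hortaçsu, Rothe and Schroer [14].

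*Proof.* Put $D_s=D_{h+sf}$ and $F=f\gamma$. Apply (2.7) with $E_s=e^{sF}$, using the cutoff $t^{-1/2}$ in $[\![\cdot]\!]$. Let $\chi$ be a cutoff equal to 1 on ${\rm supp}\,f$. After the Taylor subtraction of Lemma C, each term $A_jFB_j=(A_j\chi)(FB_j)$ is trace class, with trace ${\rm Tr}\,FB_jA_j$. So the difference in (3.1) is trace class, and

$${\rm Tr}\,\partial_se^{-tD_s^2}={\rm Tr}\,F[\![2R+2wR^2]\!]=4t\,{\rm Tr}\,FD_s^2e^{-tD_s^2}=-4t\,\partial_t{\rm Tr}\,Fe^{-tD_s^2}.$$

It follows that

$$W_{\Lambda,\lambda}=2\int_0^1\big(\mathcal A_\Lambda(h+sf;f)-\mathcal A_\lambda(h+sf;f)\big)ds .$$

By Theorem 1 and the uniform bound (2.10), the first term tends to the integral in (3.2).

The operator $Fe^{-D_s^2}$ is trace class, uniformly in $s$. So the second term tends to $-2\int_0^1{\rm Tr}\,F\Pi_s\,ds$, where $\Pi_s$ projects onto $\ker D_s=e^{sF}\ker D_h$. Explicitly,

$$\Pi_s=e^{sF}\Pi\,(\Pi e^{2sF}\Pi)^{-1}\Pi e^{sF}.$$

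Since $\Pi(e^{2sF}-1)\Pi$ is trace class, $2\,{\rm Tr}\,F\Pi_s=\partial_s\log\det(\Pi e^{2sF}\Pi)$. Integrating over $s$ gives (3.2). ∎

The solenoid $h=\alpha\log r$ has no zero modes, and (3.2) becomes $\frac1{2\pi}\int|\nabla f|^2-2\alpha f(0)$.

In summary, the local anomaly equals the field strength throughout the largest range of Lebesgue exponents in which the heat-regularized anomaly is always defined. At a solenoid in a measure background, a change of self-adjoint extension adds only the point term in (2.12). We have not treated non-singlet currents, boundary conditions that mix chirality at infinitely many solenoids, or higher dimensions.
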